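# Ballistic quantum dynamics at the band edge of quasiperiodic tilings in two and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider tight-binding Hamiltonians on the infinite generalized Rauzy tilings in any dimension $D\ge2$. When the ground state is bounded above and below, we prove that states within $\varepsilon$ of the band edge spread ballistically, with velocity of order $\sqrt\varepsilon$, up to times exponentially large in a power of $1/\varepsilon$. The diffusion exponent of every energy window touching the edge is therefore exactly one. The hypothesis holds for the Laplacian. We prove that it also holds for the pure hopping model after adding a suitable, arbitrarily small local potential. Without that potential it is supported by published numerical data but is not proved.

---

Rigorous results on electron propagation in quasiperiodic media mostly concern one dimension or smooth potentials. For the Fibonacci chain, transport is anomalous at strong coupling [1] and the fastest part of a wave packet becomes almost ballistic at weak coupling [2]. The critical almost Mathieu operator has diffusion exponent $1/2$ for almost every frequency [3]. In higher dimensions, ballistic motion is known for certain smooth two-dimensional potentials [4]. It is also known up to polynomial [5] or stretched exponential [6] times in perturbative regimes of smooth media.

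A tiling lies outside these theories. Its Hamiltonian is a discontinuous function of the phase, and the slow decay of its Fourier coefficients produces resonances on all scales [7]. For tilings that do not separate into chains, diffusion exponents have, to our knowledge, only been obtained numerically. On the generalized Rauzy tilings (GRT) [8], Triozon, Vidal, Mosseri and Mayou [9] found a mean square spreading $t^{2\beta(E)}$, with an exponent that increases towards the band edges and comes close to one in $3D$. For unfiltered packets in $2D$, the reported value is $\beta=0.95(1)$ [10].

In this letter we determine the exponent of the infinite GRT near the band edge, for every local Hamiltonian with an extended ground state. We first show that such Hamiltonians are dense. We then prove that a phason flip is a weak perturbation at low energy. In reciprocal space this makes the problem a chain that can be cut at a small cost in trace norm. We rebuild the chain by successive doublings and bound the velocity lost at each step by counting level crossings. We end with the low frequency conductivity and the cost of numerical computations.

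Let $\rho>1$ solve $\rho^{D+1}=\rho^D+\dots+1$, and put $\alpha_j=\rho^{-j}$ for $1\le j\le D+1$, so that $\sum_j\alpha_j=1$. The sites of the GRT of phase $\theta$ are the points $z\in\mathbb Z^{D+1}$ with $0\le\theta+\alpha\cdot z<1$. Its bonds are the lattice edges between them. Each line $z+\mathbb Z(1,\dots,1)$ contains exactly one site, so we label sites by $x\in\mathbb Z^D$, with $x_j=z_j-z_{D+1}$.

Let $a=(\alpha_1,\dots,\alpha_D)$, let $b_1,\dots,b_D$ be the canonical basis, and put $b_{D+1}=-b_1-\dots-b_D$. Then $x$ is bonded to $x+b_j$ when the fractional part of $\theta+a\cdot x$ is less than $1-\alpha_j$. A circuit made of the $D+1$ steps $b_j$ has exactly one absent bond, so every absent bond is bypassed by $D$ present ones. With $|x|=\max_j|x_j|$, we have

$$\operatorname{dist}(a\cdot x,\mathbb Z)\ge c|x|^{-D}\qquad(x\ne0).\tag{1}$$

Indeed, $\rho$ is an algebraic unit of degree $D+1$. If $m$ is the integer nearest to $a\cdot x$, the norm of $a\cdot x-m$ is a nonzero integer, and its $D$ other conjugates are $O(|x|)$. All that follows applies to any positive $\alpha$ of sum one satisfying (1). The letters $c,C$ denote positive constants depending only on the model.

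We consider the Hamiltonians

$$H_\theta=-\sum_{\langle x,y\rangle}w_{xy}\big(|x\rangle\langle y|+|y\rangle\langle x|\big)+\sum_xV_x|x\rangle\langle x|,\qquad w_{xy}>0,\tag{2}$$

which are *local*, meaning that $w$ and $V$ depend on a finite patch of the tiling. Precisely, $H_\theta(y,y+x)=h_x(\theta+a\cdot y)$, where $h_x$ is a right-continuous step function on $\mathbb R/\mathbb Z$ with finitely many jumps, all in $a\cdot\mathbb Z^D$. The pure hopping model of Ref. [9] is $w=1$, $V=0$. Since the tiling is bipartite, the sign of $w$ is immaterial and the two band edges of that model are equivalent.

We say that the ground state is *extended* if, for some $\theta$ and some $E_0$, there is a solution of

$$H_\theta\psi=E_0\psi,\qquad c\le\psi(x)\le C.\tag{3}$$

Translations and pointwise limits then give such a solution for every $\theta$, and also for the left limit at $\theta=0$. Two examples are explicit in terms of the coordination number $\zeta_x$. The Laplacian $w=1$, $V_x=\zeta_x$ has $\psi=1$. The model $w_{xy}=(\zeta_x\zeta_y)^{-1/2}$, $V=0$ has $\psi=\sqrt\zeta$. For the $2D$ pure hopping model, numerical work finds a ground state participation number proportional to the system size and a finite effective mass [11], as one expects from (3).

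Property (3) is in fact dense. *For every local $H$ there are local potentials $U$, with $\sup|U|$ arbitrarily small, such that $H+U$ satisfies (3).* To prove this we fit the potential to a wave function, as in Ref. [12], and obtain the wave function by the discount method of homogenization theory [13].

Choose a constant $\kappa$ such that $G=\kappa-H$ has diagonal entries at least one. Let it act on functions of the phase by $(G\phi)(\theta)=\sum_xG_\theta(0,x)\phi(\theta+a\cdot x)$. For $s>0$, the map $f\mapsto(1+s)^{-1}\ln(Ge^f)$ is a contraction on the uniform closure of the step functions described above. Its fixed point satisfies $Ge^f=e^{sf}e^f$ and $0\le sf\le C$. Thus $f$ changes by at most $C$ across a bond, and induction gives $G^ne^f=e^{nsf+O(sn^2)}e^f$. Evaluating this near the supremum and the infimum of $f$, we get

$$s(\sup f-\inf f)\le\frac1n\ln\frac{\sup G^n1}{\inf G^n1}+Csn .$$

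The first term tends to zero as $n\to\infty$. To see this, put $\Lambda=\sup_\theta\|G_\theta\|$. The Cauchy–Schwarz inequality gives $G^n1\le(Cn)^{D/2}\Lambda^n$. For any $0<\Lambda'<\Lambda$, some finite patch has Perron eigenvalue above $\Lambda'$. This patch occurs within a bounded distance of every site, so $G^n1\ge c_{\Lambda'}\Lambda'^{\,n}$.

Hence the oscillation of $Ge^f/e^f$ tends to zero with $s$. Take a positive step function $\phi$ uniformly close to $e^f$, and set $U=G\phi/\phi-\inf(G\phi/\phi)$. Then $U$ is local and arbitrarily small, and $\psi(x)=\phi(\theta+a\cdot x)$ solves (3) for $H+U$.

From now on we assume (3) and set $E_0=0$. Then $H\ge0$, because

$$\langle\psi f|H|\psi f\rangle=\sum_{\langle x,y\rangle}w_{xy}\psi(x)\psi(y)|f(x)-f(y)|^2 .$$

A family $Z_\theta$ is covariant if $Z_\theta(y,y+x)=Z_{\theta+a\cdot y}(0,x)$. Its trace per site is $\tau(Z)=\int_0^1Z_\theta(0,0)\,d\theta$, and we write $\|Z\|_\tau^2=\tau(Z^\dagger Z)$. Let $\Pi_\varepsilon$ project on the energies in $[0,\varepsilon]$. The mean square spreading of Ref. [9], averaged over these states, is

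$$R^2(\varepsilon,t)=\frac1{\tau(\Pi_\varepsilon)}\sum_{j=1}^D\big\|\Pi_\varepsilon\big(X_j(t)-X_j\big)\big\|_\tau^2 .\tag{4}$$

Here $X_j$ multiplies by $x_j$. Physical positions differ by a bounded amount from an invertible linear function of $x$, so using them only changes the constants below.

Our main result is the following. *Let $D\ge2$ and assume (3). There is $\gamma>0$, equal to $1/2$ for $D\ge3$, such that for all small $\varepsilon$*

$$c\,\varepsilon t^2\le R^2(\varepsilon,t)\le C\,\varepsilon t^2\qquad\text{for}\quad \varepsilon^{-1}\le t\le\exp\big(c\,\varepsilon^{-\gamma/42}\big).\tag{5}$$

*Moreover, for every fixed $\varepsilon>0$, including a window that covers the whole spectrum, and for all large $t$,*

$$\frac{c_\varepsilon\,t^2}{(\ln t)^{21(D+2)/\gamma}}\le R^2(\varepsilon,t)\le C_\varepsilon\,t^2 .\tag{6}$$

*In particular, $\beta=\lim_{t\to\infty}\ln R^2/(2\ln t)$ exists and equals one.*

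We use the current correlation measure [14]. On the Hilbert space with norm $\|\cdot\|_\tau$, left and right multiplication by $H$ are commuting self-adjoint operators. Call their spectral variables $E,E'$, and let $m_j$ be the joint spectral measure of the velocity $J_j=i[H,X_j]$. Then

$$\tau(\Pi_\varepsilon)R^2(\varepsilon,t)=\sum_j\int_{E\le\varepsilon}\frac{4\sin^2[(E-E')t/2]}{(E-E')^2}\,dm_j .\tag{7}$$

The lower bounds require weight extremely close to the diagonal $E=E'$.

We start from the heat kernel. Write $e^{-sH}(x,y)=\psi(x)\psi(y)p_s(x,y)$, where $p_s$ is the kernel of the random walk with conductances $w_{xy}\psi(x)\psi(y)$ and measure $\psi^2$. These weights are bounded above and below, and absent bonds are bypassed. The graph therefore inherits volume doubling and the Poincaré inequality from $\mathbb Z^D$. After adding loops and rescaling time, Delmotte's theorem [15] applies. It states that these two properties imply the parabolic Harnack inequality, with Gaussian bounds and Hölder continuity of the kernel. We need the following consequences, which hold uniformly in the tiling for some $0<\gamma_0\le1/4$:

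$$0\le p_s(x,y)\le C(1+s)^{-D/2}e^{-c|x-y|/\sqrt{1+s}},\tag{8}$$

$$p_s(x,y)\ge c\,s^{-D/2}\qquad(s\ge1,\ |x-y|\le\sqrt s),\tag{9}$$

$$|p_s(x,z)-p_s(y,z)|\le C|x-y|(1+s)^{-D/2-2\gamma_0}.\tag{10}$$

Fix a large $T$, which will be of order $1/\varepsilon$, and put

$$K=e^{-TH},\qquad L=e^{-TH/2},\qquad\nu=T^{-D/2}.$$

Let $H_\pm$ be the limits of $H_\theta$ as $\theta\to0^\pm$. They differ by one phason flip, so $W=H_+-H_-$ has finitely many nonzero entries. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. The first step is to prove

$$\|\Delta\|_1\le CT^{-\gamma},\qquad\Delta=e^{-TH_+}-e^{-TH_-}=-\int_0^Te^{-sH_+}We^{-(T-s)H_-}ds .\tag{11}$$

For $D\ge3$, Eq. (8) gives $\|e^{-sH_\pm}|x\rangle\|\le C(1+s)^{-3/4}$, and integration yields (11) with $\gamma=1/2$.

For $D=2$ a cancellation is needed. Put $g_s^\pm=e^{-sH_\pm}|0\rangle/\psi_\pm(0)$, which has norm $O((1+s)^{-1/2})$. For $x$ in the support of $W$, the remainder $e^{-sH_\pm}|x\rangle-\psi_\pm(x)g_s^\pm$ is $O((1+s)^{-1-2\gamma_0})$ in $\ell^\infty$ by (10), and $O(1)$ in $\ell^1$ by (8). It is thus $O((1+s)^{-1/2-\gamma_0})$ in $\ell^2$. It follows that

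$$\Delta=-\langle\psi_+|W|\psi_-\rangle\int_0^T|g_s^+\rangle\langle g^-_{T-s}|\,ds+\Delta',$$

with $\|\Delta'\|_1\le CT^{-\gamma_0}$ and $|\Delta'(0,0)|\le C/T$. By (9), the $(0,0)$ entry of the integral is at least $c(\ln T)/T$. By (8), $|\Delta(0,0)|\le C/T$. Letting $T\to\infty$ forces $\langle\psi_+|W|\psi_-\rangle=0$, which proves (11) with $\gamma=\gamma_0$.

We now pass to reciprocal space by Aubry duality [16]. Write $\mathrm e(s)=e^{2\pi is}$. A covariant family with rapidly decaying entries acts on the waves $\mathrm e(k\cdot x)u(\theta+a\cdot x)$, where $k\in\mathbb R^D/\mathbb Z^D$. In the Fourier basis for $u$, its matrix is

$$\hat Z(k)_{mn}=\sum_x\mathrm e\big((k+na)\cdot x\big)\int_0^1Z_\theta(0,x)\,\mathrm e\big((n-m)\theta\big)\,d\theta,\qquad m,n\in\mathbb Z .\tag{12}$$

This map preserves products and adjoints. It also preserves positivity, as one sees by truncating the wave to a large box and averaging over $\theta$. In particular $0\le\hat K(k)\le1$. Shifting both indices by $n$ amounts to replacing $k$ by $k+na$. If $P$ projects on $N$ consecutive indices, then

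$$\int\operatorname{Tr}(P\hat Z)\,dk=N\tau(Z).\tag{13}$$

The off-diagonal entries are controlled by the flip. By covariance, the jump of $K_\theta(0,x)$ at $\theta=a\cdot y$ is $\Delta(y,y+x)$. Integration by parts gives

$$2\pi i(m-n)\hat K(k)_{mn}=\sum_{y,z}\mathrm e\big(-(k+ma)\cdot y\big)\,\Delta(y,z)\,\mathrm e\big((k+na)\cdot z\big).\tag{14}$$

This holds first for polynomials in $H$, whose entries are step functions, and then for $K$ by its power series. We deduce that

$$\int\|P\hat K(1-P)\|_1\,dk\le C\|\Delta\|_1\ln(2N).\tag{15}$$

By the singular value decomposition, it suffices to bound the matrix defined by (14) when $\Delta=|f\rangle\langle g|$ with unit vectors $f,g$. The right side of (14) is then $f_m\overline{g_n}$, with $\int|f_m|^2dk=\int|g_n|^2dk=1$. Consider the right end of the block, and write $n-m=i+j+1$ with $0\le i<N$ and $j\ge0$. The identity $(n-m)^{-1}=\int_0^\infty e^{-s(i+j+1)}ds$ expresses the matrix as an integral of rank one operators. By Cauchy–Schwarz in $k$, its mean trace norm is at most

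$$\int_0^\infty\min\Big(N,\frac1{2\sinh s}\Big)^{1/2}\frac{ds}{(2\sinh s)^{1/2}}\le C\ln(2N).$$

The left end is treated in the same way.

We also need bounds that are uniform in $k$. From (12), for the block $0\le n<N$,

$$\operatorname{Tr}P\hat Z(k)=\sum_x\mathrm e(k\cdot x)\int_0^1Z_\theta(0,x)\,d\theta\ \sum_{n=0}^{N-1}\mathrm e(na\cdot x).\tag{16}$$

By (1), the points $a\cdot x$ with $|x|\le r$ are $cr^{-D}$ apart on the circle. Therefore $\sum_{0<|x|\le r}\operatorname{dist}(a\cdot x,\mathbb Z)^{-1}\le Cr^D\ln(2r)$. Whenever $|Z_\theta(0,x)|\le C\nu e^{-c|x|/\sqrt T}$, summing over shells of width $\sqrt T$ bounds (16) by $C(N\nu+\ln T)$.

Let $A_N(k)=P\hat K(k)P$ and $\partial=\partial/\partial k_1$. On covariant families, $\partial$ acts as $2\pi i[\,\cdot\,,X_1]$. In a strip $|\operatorname{Im}k_1|\le c/\sqrt T$ we have

$$\|A_N(k)\|_1\le C(N\nu+\ln T),\qquad\|\partial\hat K(k)\|\le\bar v:=C\sqrt T.\tag{17}$$

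For the first bound, write $\hat L(k)=\hat Z(\operatorname{Re}k)$, where $Z_\theta(0,x)=L_\theta(0,x)e^{-2\pi x_1\operatorname{Im}k_1}$. By (8), both $ZZ^\dagger$ and $Z^\dagger Z$ have the decay just required, and $\|A_N\|_1\le\|P\hat Z\|_2\|\hat ZP\|_2$. The second bound follows by summing (8). In the same way,

$$\tau(K)+\tau(L)\le C\nu,\qquad\|\partial K\|_\tau^2+\|\partial L\|_\tau^2\le CT\nu.\tag{18}$$

These estimates hold in every coordinate direction.

For real $k$, choose the eigenvalues $\mu_i\in[0,1]$ and the orthonormal eigenvectors $u_i$ of $A_N$ to be analytic in $k_1$. Their slopes are $v_i=\partial\mu_i=\langle u_i|\partial A_N|u_i\rangle$. Differentiating the eigenvalue equation shows that $\partial A_N$ is diagonal in this basis within each eigenspace. Hence $B=\sum_iv_i|u_i\rangle\langle u_i|$ is the orthogonal projection of $\partial A_N$ on the matrices commuting with $A_N$. We shall follow the quantity

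$$S_N=\int\sum_iv_i^2\,dk$$

as $N$ grows, and show that it remains at least $cT\lambda$, where $\lambda=N\nu$. Small eigenvalues contribute little to it. Indeed, $K=L^2$, together with (13) and (18), gives

$$v_i^2\le4\mu_i\|\partial\hat L\,u_i\|^2,\qquad\int\sum_i\|\partial\hat L\,u_i\|^2dk\le CT\lambda.\tag{19}$$

We begin at $N_0=\lfloor1/(4\nu)\rfloor$. The pigeonhole principle provides $x\ne0$ with $|x|\le\sqrt T$ and $\operatorname{dist}(a\cdot x,\mathbb Z)\le\nu$. By (1), some coordinate of $x$, which we call $x_1$, has modulus at least $c\sqrt T$. For this $x$, the sum over $n$ in (16) has modulus at least $N_0/2$. By (9), the corresponding Fourier coefficient of $\partial\operatorname{Tr}A_{N_0}$ has modulus at least $c_1\sqrt T$. Thus $\int\sum_i|v_i|\,dk\ge c_1\sqrt T$.

To discard the small eigenvalues, take an integer $p\ge2$ and put $\phi(\mu)=\mu(1-\mu)^p$. Then $\mu\le4\phi(\mu)$ on $[0,1/p]$, and $0\le\phi(\mu)\le\sqrt{\mu/p}$ on $[0,1]$. Comparing $\hat K$ with its block diagonal part gives

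$$|\operatorname{Tr}\phi(A_{N_0})-\operatorname{Tr}P\phi(\hat K)|\le C_p\|P\hat K(1-P)\|_1 .$$

Using (11), (13), (15) and (18), we obtain

$$\int\sum_{\mu_i<1/p}\mu_i\,dk\le Cp^{-1/2}+C_pT^{-\gamma}\ln T.$$

Fix $p$ large and then take $T$ large. By (19) and Cauchy–Schwarz, these eigenvalues contribute at most $c_1\sqrt T/2$ to $\int\sum_i|v_i|\,dk$. The mean number of other eigenvalues is at most $pN_0\tau(K)\le Cp$. A second use of Cauchy–Schwarz yields

$$S_{N_0}\ge cT.\tag{20}$$

We next compare $N$ with $2N$, for $N\ge N_0$. Put

$$\ell=\ln N,\qquad\sigma=T^{-\gamma/6},\qquad\delta=\sigma^4/\lambda,$$

and assume $\sigma\ell^6\le1$. For large $T$ we have $\lambda\ge1/8$, $\ln T\le C\ell$ and $1/N\le\delta\le\sigma\le1/8$. Let $A(k)=A_N(k)\oplus A_N(k+Na)$ be the block diagonal part of $A_{2N}(k)$. Until Eq. (24), $\mu_i$, $u_i$ and $v_i$ refer to $A$, so that $\int\sum_iv_i^2dk=2S_N$.

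Call a pair $(i,j)$ resonant if $\mu_i,\mu_j\ge\sigma$ and $|\mu_i-\mu_j|<\delta$. The central estimate is

$$\int\sum_{\rm resonant}|v_i-v_j|\,dk\le C\sqrt T\,\lambda\,\sigma\ell^6 .\tag{21}$$

To prove it, fix $k_2,\dots,k_D$. Let $d=1+\lceil10\ell/\sigma\rceil$, which is at most $N$, and let $r(\mu)=1-(1-\mu)^d$. On $[\sigma,1]$ we have $|1-r|\le N^{-10}$ and $|r'|\le N^{-9}$. The matrix

$$Q=\big(r(A)\otimes r(A)\big)\big(1-A\otimes1+1\otimes A\big)$$

has eigenvalues $q_{ij}=r(\mu_i)r(\mu_j)(1-\mu_i+\mu_j)\ge0$. A resonant pair satisfies $|q_{ij}-1|<2\delta$ and $|v_i-v_j|\le|\partial q_{ij}|+C\bar vN^{-9}$. Let $\mathcal N(\xi)$ count, with multiplicity, the zeros of $f_\xi(k_1)=\det(1-Q/\xi)$ in $[0,1]$. Changing variables along each branch gives

$$\int_0^1\sum_{\rm resonant}|v_i-v_j|\,dk_1\le\int_{1-2\delta}^{1+2\delta}\mathcal N(\xi)\,d\xi+C\bar vN^{-7}.$$

We count these zeros with Jensen's formula. Cover $[0,1]$ by $O(d\sqrt T)$ discs with real centers and radius $c/(d\sqrt T)$. On each doubled disc, (17) gives $\|1-A\|\le1+1/d$. Since $r(A)=A\sum_{n<d}(1-A)^n$, it follows that

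$$\|Q\|_1\le M:=Cd^2\lambda^2\ell^2,\qquad\ln|f_\xi|\le2M.$$

At the center of the disc, $-\ln|f_\xi|=-\sum_{ij}\ln|1-q_{ij}/\xi|$. The terms with $q_{ij}\le1/2$ add up to at most $CM$. There are at most $2M$ other terms, and each has an integral over $\xi$ bounded by $C\delta\ln(1/\delta)\le C\delta\ell$. By Jensen's formula, each disc contributes at most $CM\delta\ell$ to $\int\mathcal N d\xi$. The total is at most $C\sqrt T\,d^3\lambda^2\ell^3\delta$. Inserting $d\le C\ell/\sigma$ and $\delta=\sigma^4/\lambda$ proves (21).

Estimate (21) allows us to approximate the slopes, at each $k$, by a Lipschitz function of the eigenvalue. Define

$$\tilde F(\mu)=\min\Big\{\bar v,\ \min_{j:\,\mu_j\ge\sigma}\big(v_j+2\bar v|\mu-\mu_j|/\delta\big)\Big\},\qquad F=\chi\tilde F,$$

where $\chi$ vanishes below $\sigma$, equals one above $2\sigma$, and is linear in between. Then $|F|\le\bar v$, and $F$ has Lipschitz constant at most $3\bar v/\delta$.

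For $\mu_i\ge\sigma$ we have $\tilde F(\mu_i)\le v_i$. If the inequality is strict, the minimum is attained at some $j$ resonant with $i$, and $(v_i-\tilde F(\mu_i))^2\le2\bar v|v_i-v_j|$. Using (21) for these terms, and (19) for the eigenvalues below $2\sigma$, we get

$$\mathcal E_1:=\int\sum_i\big(v_i-F(\mu_i)\big)^2dk\le CT\lambda\,\sigma\ell^6 .\tag{22}$$

The matrix $F(A)$ changes little when the two blocks are coupled. If $\mu'_j,u'_j$ are the eigenvalues and eigenvectors of $A_{2N}$, then for any function $f$

$$\|f(A)-f(A_{2N})\|_2^2=\sum_{ij}|\langle u_i|u'_j\rangle|^2\,|f(\mu_i)-f(\mu'_j)|^2 .$$

Apply this to $F$ and to exponentials, using $\min(1,y^2)\le C\int_0^1|e^{isy}-1|^2ds$. Duhamel's formula gives $\|e^{isA}-e^{isA'}\|_2^2\le2s\|A-A'\|_1$ for $s\ge0$, an inequality also used in Ref. [3]. We obtain

$$\|F(A)-F(A_{2N})\|_2^2\le C\bar v^2\int_0^1\|e^{isA/\delta}-e^{isA_{2N}/\delta}\|_2^2\,ds\le\frac{CT}\delta\|A-A_{2N}\|_1 .$$

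By (11) and (15), the last trace norm has mean at most $C\sigma^6\ell$. Hence

$$\mathcal E_2:=\int\|F(A)-F(A_{2N})\|_2^2\,dk\le CT\lambda\,\sigma^2\ell .\tag{23}$$

Now put $Y=\int\|\partial A_{2N}\|_2^2dk$, which is at most $CT\lambda$ by (13) and (18). Since $F(A)$ is block diagonal,

$$\int\|\partial A_{2N}-F(A)\|_2^2\,dk=Y-2S_N+\mathcal E_1 .$$

The mean squared distance from $\partial A_{2N}$ to the matrices commuting with $A_{2N}$ is $Y-S_{2N}$, and $F(A_{2N})$ is such a matrix. The triangle inequality gives

$$Y-S_{2N}\le\Big(\sqrt{Y-2S_N+\mathcal E_1}+\sqrt{\mathcal E_2}\Big)^2 .$$

Expanding the square and using (22) and (23), we arrive at

$$\frac{S_{2N}}{2N}\ge\frac{S_N}N-CT\nu\,\sigma\ell^6 .\tag{24}$$

Reaching size $N$ takes $O(\ln N)$ doublings, so the total loss is at most $CT\nu\,\sigma(\ln N)^7$. With (20), and for a small enough $c_2$, this proves

$$S_N/N\ge cT\nu\qquad\text{for all }N=2^jN_0\text{ with }\ln N\le c_2T^{\gamma/42}.\tag{25}$$

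It remains to return to the infinite tiling. We use $B$ as an almost conserved quantity, in the manner of Mazur's inequality [17]. Take the largest $N$ allowed in (25), and put $\Gamma(Z)=N^{-1}\int\operatorname{Tr}(B\hat Z)\,dk$. Then

$$\Gamma(\partial K)=\frac{S_N}N,\qquad|\Gamma(Z)|\le\sqrt{\frac{S_N}N}\,\|Z\|_\tau,\qquad|\Gamma([K,Z])|\le C\sqrt{\frac{T\ln N}N}\,\|Z\|_\tau .\tag{26}$$

The middle bound follows from (13), and extends $\Gamma$ to the whole Hilbert space. For the last one, note that $[B,\hat K]=B\hat K(1-P)-(1-P)\hat KB$. Each term has a factor $P$ on one side, so (13) applies again. One then uses $\|B\|\le\bar v$ and $\|P\hat K(1-P)\|_2^2\le\|P\hat K(1-P)\|_1$, together with (15).

In the spectral variables $E,E'$,

$$\partial K=2\pi\,\frac{e^{-TE}-e^{-TE'}}{E-E'}\,J_1=\big(e^{-TE/2}+e^{-TE'/2}\big)\,\partial L .$$

Let $\eta=N^{-1/4}$, which decreases faster than any power of $T$. Let $b$ be a large constant, and take $T$ so large that $\eta\le e^{-b}/2$. We split $\partial K$ into three spectral parts.

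The part where $|e^{-TE}-e^{-TE'}|>\eta$ is a commutator $[K,Z]$ with $\|Z\|_\tau\le\|\partial K\|_\tau/\eta$. By (26), it contributes $o(T\nu)$ to $\Gamma(\partial K)$. In what is left, the part where $E>b/T$ has $e^{-TE'}\le2e^{-b}$. Its squared norm is at most $Ce^{-b}T\nu$ by (18). For $b$ large enough, (25) and (26) therefore force the third part to have squared norm at least $cT\nu$.

On this third part, $E\le b/T$ and $|E-E'|\le2e^b\eta/T\le\eta$. The factor multiplying $J_1$ is at most $2\pi T$ in modulus. Setting $\varepsilon=b/T$, we conclude that

$$m_1\big\{E\le\varepsilon,\ |E-E'|\le\eta\big\}\ge c\,\varepsilon^{1+D/2},\qquad\eta\le\exp\big(-c\,\varepsilon^{-\gamma/42}\big).\tag{27}$$

By (8), $\tau(\Pi_\varepsilon)\le e\,\tau(e^{-H/\varepsilon})\le C\varepsilon^{D/2}$. Equations (7) and (27) give the lower bound in (5) for all $t\le1/\eta$. For the lower bound in (6), keep in (7) only the energies below $C(\ln t)^{-42/\gamma}$ and apply (27) to that smaller window.

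The upper bound in (6) holds because $J_j$ is bounded. For the one in (5), expand $e^{iqX_j}He^{-iqX_j}\ge0$ to second order in $q$. Every unit vector then obeys $|q|\,|\langle J_j\rangle|\le\langle H\rangle+Cq^2$, so that $\|\Pi_sJ_j\Pi_s\|^2\le Cs$. Consequently

$$m_j\big([0,\varepsilon]\times[0,s]\big)\le Cs\,\tau(\Pi_\varepsilon)\qquad(s\ge\varepsilon).$$

In (7), bound the kernel by $t^2$ when $E'\le2\varepsilon$, and by $16/E'^2$ otherwise. Summing over dyadic ranges of $E'$ gives $R^2\le C(\varepsilon t^2+1/\varepsilon)$. This completes the proof of (5) and (6).

Since $m_j$ is the measure entering the Kubo formula, Eq. (27) also constrains the low frequency conductivity. In any window touching the edge, the current spectral weight at frequencies below $\omega$ is at least $c|\ln\omega|^{-21(D+2)/\gamma}$ for small $\omega$. An anomalous Drude law $\omega^{1-2\beta}$ with $\beta\le\beta_0<1$ therefore cannot hold uniformly up to the edge. Exponents $\beta(E)<1$ at fixed interior energies remain possible, and we do not claim a nonzero Drude weight at infinite time.

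For the model of Ref. [9] itself, we obtain an alternative: either its ground state violates (3), or its site-averaged diffusion exponent is one. In the second case, which the data of Ref. [11] favor, values such as $0.95$ are finite-time estimates of that exponent. In both cases, arbitrarily small local potentials produce models on the same tiling, with the same hoppings, for which $\beta=1$ is proved.

Finally, the cutting estimate has a computational consequence that needs no hypothesis on the ground state. The proof of (15) applies to $H$ and to $J=J_j$, whose jumps have finite rank. Put $H_N=P\hat HP$ and $J_N=P\hat JP$. Replacing $\hat H$ and $\hat J$ by their block diagonal parts, and using (13) and Duhamel's formula, gives

$$\Big|\tau\big(e^{isH}Je^{is'H}J\big)-\frac1N\int\operatorname{Tr}\big(e^{isH_N}J_Ne^{is'H_N}J_N\big)dk\Big|\le C\big(1+|s|+|s'|\big)\frac{\ln(2N)}N .\tag{28}$$

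Reciprocal space truncations have recently been developed for quasicrystals [18], and (28) provides an explicit error bound for the GRT. By (12), $H_N$ is a sum of $2D+3$ products of a Toeplitz matrix with a diagonal one, so it can be applied in $O(N\ln N)$ operations. Sampling $k$ and one diagonal index at random gives a bounded estimator of the normalized trace. With a Chebyshev expansion and $N$ of order $t\ln t$, the velocity correlation of the infinite tiling at time $t$ is obtained to fixed absolute accuracy in $O(t^2\ln^2t)$ operations, in every dimension. The real space method of Ref. [9], on a sample large enough to contain a ballistic front, requires of order $t^{D+1}$.
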